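\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Accessibility of countably many composants]{A short proof of the accessibility\\of countably many composants\\of a Knaster continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F15, 54C25; Secondary 54F50, 37B45}
\keywords{Plane embeddings; accessible point; Knaster continuum; composant; near-homeomorphism}

\begin{abstract}
We give a short proof of the theorem of Anu\v{s}i\'{c} and Hoehn that any countably many composants of a Knaster continuum can be made fully accessible by one embedding in the plane.  We pass to an inverse system in which, for each point of these composants, all sufficiently late coordinates are record values of the bonding maps.  The embedding and the access arcs then come from explicit formulas and Brown's theorem on near-homeomorphisms.
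\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the question of how much of a Knaster continuum can be reached from its complement in the plane.  A point $x$ of a continuum $X \subset \R^2$ is \emph{accessible} if some arc in $\R^2$ meets $X$ in $x$ alone, and a subset of $X$ is \emph{fully accessible} if all of its points are accessible.  By the solution of the Nadler-Quinn problem, due to Ammerlaan, Anu\v{s}i\'{c} and Hoehn \cite{aah2024}, any one point of an arc-like continuum is accessible in a suitable plane embedding.

More is known for Knaster continua.  Any one composant can be made fully accessible \cite{mahavier1989,abc2017}, and the ``regular'' embeddings classified by D\k{e}bski and Tymchatyn \cite{dt1993} have at most two fully accessible composants.  No embedding has uncountably many, by a theorem of Mazurkiewicz \cite{mazurkiewicz1929}.  Anu\v{s}i\'{c} and Hoehn \cite[Theorem~17]{ah2024} showed that this is the only restriction: every countable family of composants is fully accessible in some embedding.  We reprove their result in full as Theorem~\ref{thm:main} below.

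The argument in \cite{ah2024}, which is the only earlier one we know of, has three parts.  A theory of ``removable visors'' is used to rearrange the graphs of the bonding maps in the plane, and the embedding is obtained from the Anderson-Choquet theorem and an extension theorem for plane trees.  A nested sequence of subsequences stabilizes the order and the local orientation of one marked point from each composant, so that the tent maps can be factored to make all visors removable.  Finally, \cite[Lemma~A]{dt1993} carries accessibility from the marked points to their composants.

We use none of these three parts.  The main observation is that a tooth in the graph of a non-negative map which obstructs access to a point need not be moved: it is enough to change its sign.  The map then becomes $|g|$, where $g$ has no obstructing teeth, and we treat $g$ and the absolute value as two separate bonding maps.  Each of the two is drawn in the plane as its own graph, with no rearrangement.  A second observation is that, if the factor spaces are rescaled so that all slopes are $\pm 1$, the required factorization of a tent map is given by the distance to a set of lattice points.  We can prescribe the position and direction of each composant in the new coordinates, so no order or orientation has to be stabilized, and whole composants are handled at once.

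Several ideas are taken from earlier work.  Embedding an inverse limit by means of Brown's theorem \cite{brown1960} is the method of Barge and Martin \cite{bm1990}; the plane homeomorphisms we use have the form of H\'{e}non's maps \cite{henon1976}, and access arcs are obtained as inverse limits of arcs in \cite[Example~1]{ah2024}.  Our record condition is a particularly restrictive relative of the conditions on zigzags \cite{abc2020}, radial departures \cite{aah2023} and visors \cite{ah2024}.  Factoring and regrouping bonding maps in order to gain accessibility is the technique of \cite{anusic2021,aah2024}.  From \cite{ah2024} we take the idea of placing the chosen composants on teeth of increasing heights, and of getting the other teeth out of their way.  The lifts in Section~\ref{sec:knaster} express the familiar description of a Knaster continuum as a solenoid modulo inversion (see e.g.\ \cite{bellamy1980}).

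Section~\ref{sec:prelim} fixes notation and states the results we quote.  In Section~\ref{sec:records} we define records and prove an embedding criterion, Proposition~\ref{prop:records}.  Section~\ref{sec:knaster} describes the composants of a Knaster continuum, and Section~\ref{sec:factorization} gives the factorization.  These are combined in Section~\ref{sec:embeddings} to prove Theorem~\ref{thm:main}.  We close with some comments and a question.

\section{Preliminaries}
\label{sec:prelim}

All \emph{maps} are continuous, and a \emph{continuum} is a compact connected metric space.  The \emph{composant} of a point of a continuum is the union of the proper subcontinua containing that point.  Given maps $h_n \colon X_{n+1} \to X_n$, $n \geq 1$, we write $\varprojlim \langle X_n,h_n \rangle$ for the subspace of $\prod_n X_n$ consisting of all $\mathbf{x} = \langle x_1,x_2,\ldots \rangle$ with $h_n(x_{n+1}) = x_n$ for each $n$, and we put $\pi_n(\mathbf{x}) = x_n$.  Keeping only an infinite subsequence of the coordinates, and composing the bonding maps accordingly, yields a homeomorphic space.  If $A$ is a closed subset of the inverse limit and $x_n \in \pi_n(A)$ for all large $n$, then $\mathbf{x} \in A$.

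A \emph{Knaster continuum} is an inverse limit of copies of $[0,1]$ whose bonding maps are open and are not homeomorphisms.  As in \cite{ah2024}, we start from its standard form \cite[Theorem~7]{rogers1970}: every Knaster continuum is homeomorphic to $\varprojlim \langle [0,1],T_{m_n} \rangle$ for some integers $m_n \geq 2$, where $T_m(x) = \dist(mx,2\Z)$ is the \emph{$m$-tent map}.

The only other result we quote is the following.  A \emph{near-homeomorphism} of a compact metric space $Y$ is a uniform limit of homeomorphisms of $Y$ onto itself.

\begin{thm}[Brown {\cite[Theorem~4]{brown1960}}]
\label{thm:brown}
If $F_1,F_2,\ldots$ are near-homeomorphisms of a compact metric space $Y$, then $\varprojlim \langle Y,F_n \rangle$ is homeomorphic to $Y$.
\end{thm}

In particular, an inverse limit of arcs with monotone surjective bonding maps is an arc.  Indeed, the arcs can be parameterized by $[0,1]$ so that each bonding map $F$ is non-decreasing, and then $F$ is the limit of the homeomorphisms $(1-\delta)F + \delta \, \mathrm{id}$ as $\delta \to 0^+$.

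\section{Records and plane embeddings}
\label{sec:records}

\begin{defn}
\label{def:record}
Let $h \colon \R \to \R$ be a map and let $\varepsilon \in \{-1,1\}$.  A point $x \in \R$ is an \emph{$\varepsilon$-record} of $h$ if
\[ \varepsilon \, (h(u) - h(x)) > 0 \quad \textrm{whenever} \quad \varepsilon \, (u - x) > 0 .\]
Thus a $(-1)$-record, or \emph{left record}, satisfies $h(u) < h(x)$ for all $u < x$, and a $1$-record, or \emph{right record}, satisfies $h(u) > h(x)$ for all $u > x$.
\end{defn}

A record is a point at which the graph of $h$ is visible along a horizontal ray.  In the next result, the embedding depends only on the maps and the signs, and not on the points which are to be made accessible.

\begin{prop}
\label{prop:records}
Let $h_n \colon \R \to \R$ be bounded maps, let $\varepsilon_n \in \{-1,1\}$, and let $X = \varprojlim \langle \R,h_n \rangle$.  There is an embedding $\Omega \colon X \to \R^2$ with the following property: if $\mathbf{x} \in X$ and $x_{n+1}$ is an $\varepsilon_n$-record of $h_n$ for all large $n$, then $\Omega(\mathbf{x})$ is an accessible point of $\Omega(X)$.
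\end{prop}

\begin{proof}
We first construct the embedding, and then the access arcs.

\medskip
\noindent \textbf{Step 1.}
Choose compact intervals $I_n$ such that the closure of $h_n(\R)$ lies in the interior of $I_n$.  Then $X = \varprojlim \langle I_n,h_n \rangle$.  Put $L_n = I_n \times \{0\}$.  Let $\rho_n \colon \R \to [0,\infty)$ be a multiple of $\dist(\,\cdot\,,\R \smallsetminus I_n)$ which is so large that
\begin{equation}
\label{eq:rho}
\rho_n(h_n(u)) > |u| \quad \textrm{for all } u \in I_{n+1} .
\end{equation}
Define maps of the plane by
\begin{align*}
G_n(u,y) &= \langle h_n(u) - \varepsilon_n y, \ \varepsilon_n u \rangle , \\
C_n(v,w) &= \langle v, \ \sgn(w) \max\{|w| - \rho_n(v),0\} \rangle .
\end{align*}
The map $G_n$ is a homeomorphism, with
\begin{equation}
\label{eq:inverse}
G_n^{-1}(v,\varepsilon_n u) = \langle u, \ \varepsilon_n (h_n(u) - v) \rangle .
\end{equation}
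The map $C_n$ collapses each segment $\{v\} \times [-\rho_n(v),\rho_n(v)]$ to $\langle v,0 \rangle$, and it moves points a bounded distance.  Extend both maps to the sphere $\mathbb{S}^2 = \R^2 \cup \{\infty\}$ by fixing $\infty$.  For $0 < \delta < 1$, the map $(1-\delta)C_n + \delta \, \mathrm{id}$ restricts to an increasing bijection of each vertical line, and it extends to a homeomorphism of $\mathbb{S}^2$.  These homeomorphisms converge uniformly to $C_n$ as $\delta \to 0$.  Hence $F_n = C_n \circ G_n$ is a near-homeomorphism of $\mathbb{S}^2$, and $S = \varprojlim \langle \mathbb{S}^2,F_n \rangle$ is a $2$-sphere by Theorem~\ref{thm:brown}.

By \eqref{eq:rho}, we have $F_n(u,0) = \langle h_n(u),0 \rangle$ for $u \in I_{n+1}$; in particular $F_n(L_{n+1}) \subset L_n$.  So we obtain an embedding $\Omega$ of $X$ in the plane $S \smallsetminus \{\langle \infty,\infty,\ldots \rangle\}$ by sending $\mathbf{x}$ to the point whose $n$-th coordinate is $\langle x_n,0 \rangle$.

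\medskip
\noindent \textbf{Step 2.}
Let $\mathbf{x} \in X$, and suppose that $x_{n+1}$ is an $\varepsilon_n$-record of $h_n$ for all $n \geq m$.  Write $e_n = \langle x_n,0 \rangle$.  For $n \geq m$ we construct arcs $A_n \subset \R^2$, with $e_n$ as an endpoint, such that
\begin{enumerate}[label=(\alph*)]
\item $A_n \cap L_n = \{e_n\}$;
\item all points of $A_n \smallsetminus \{e_n\}$ close enough to $e_n$ have positive second coordinate;
\end{enumerate}
and such that $F_n$ maps $A_{n+1}$ monotonically onto $A_n$.

Start with $A_m = \{x_m\} \times [0,1]$, and suppose $A_n$ is given.  Since $\rho_n$ vanishes outside $I_n$, the formula $\langle v,w \rangle \mapsto \langle v,w + \sgn(w)\rho_n(v) \rangle$ defines a continuous right inverse of $C_n$ on $\R^2 \smallsetminus L_n$.  By (a) and (b), the image of $A_n \smallsetminus \{e_n\}$ under this map, together with the endpoint $\langle x_n,\rho_n(x_n) \rangle$, is an arc $B$ which $C_n$ maps homeomorphically onto $A_n$.  By \eqref{eq:rho}, the segment
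\[ V = \{x_n\} \times [\varepsilon_n x_{n+1},\rho_n(x_n)] \]
is non-degenerate and $C_n(V) = \{e_n\}$.  Thus $B \cup V$ is an arc, one of whose endpoints is $\langle x_n,\varepsilon_n x_{n+1} \rangle = G_n(e_{n+1})$.  Put
\[ A_{n+1} = G_n^{-1}(B \cup V) .\]
Then $F_n$ maps $A_{n+1}$ monotonically onto $A_n$.  By \eqref{eq:inverse}, each point of $G_n^{-1}(V)$ other than $e_{n+1}$ has the form $\langle u,\varepsilon_n(h_n(u) - x_n) \rangle$ with $\varepsilon_n u > \varepsilon_n x_{n+1}$.  Its second coordinate is positive, because $x_{n+1}$ is an $\varepsilon_n$-record and $h_n(x_{n+1}) = x_n$.  The rest of $A_{n+1}$ is mapped by $F_n$ outside $L_n$, so it misses $L_{n+1}$.  This proves (a) and (b) for $A_{n+1}$.

The points of $S$ whose $n$-th coordinate lies in $A_n$ for all $n \geq m$ form a copy of $\varprojlim \langle A_n,F_n \rangle_{n \geq m}$, which is an arc.  This arc avoids $\langle \infty,\infty,\ldots \rangle$, and by (a) it meets $\Omega(X)$ exactly in $\Omega(\mathbf{x})$.
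\end{proof}

\section{Knaster continua}
\label{sec:knaster}

For $p > 0$, define $d_p \colon \R \to [0,p/2]$ by $d_p(u) = \dist(u,p\Z)$.  Then $d_p(u) \equiv \pm u \pmod{p}$, and $d_p(u) = d_p(v)$ if and only if $u \equiv \pm v \pmod{p}$.  Consequently $d_p \circ d_P = d_p$ whenever $P$ is an integer multiple of $p$.

Given a Knaster continuum $\varprojlim \langle [0,1],T_{m_n} \rangle$, put $p_1 = 2$ and $p_{n+1} = m_n p_n$, and stretch the $n$-th factor space to $[0,p_n/2]$.  This turns $T_{m_n}$ into $d_{p_n}$.  So from now on we take
\[ K = \varprojlim \langle [0,p_n/2],d_n \rangle , \qquad d_n = d_{p_n} ,\]
where $p_1 < p_2 < \cdots$ are positive integers, each dividing the next.  Note that $x_m = d_m(x_n)$ for $\mathbf{x} \in K$ and $m \leq n$.  Hence passing to a subsequence of the coordinates amounts to passing to a subsequence of the numbers $p_n$.

\begin{defn}
\label{def:lift}
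A \emph{lift} is a real sequence $\mathbf{a} = \langle a_1,a_2,\ldots \rangle$ with $a_{n+1} \equiv a_n \pmod{p_n}$ for all $n$.  Lifts are added termwise, and each $t \in \R$ is regarded as a constant lift.  We write $\mathbf{a} \equiv \mathbf{b}$ if $a_n \equiv b_n \pmod{p_n}$ for all $n$.  A lift $\mathbf{a}$ determines a point of $K$ and a \emph{leaf} in $K$, namely
\[ q(\mathbf{a}) = \langle d_1(a_1),d_2(a_2),\ldots \rangle \quad \textrm{and} \quad \Lambda(\mathbf{a}) = \{q(\mathbf{a} + t) : t \in \R\} .\]
\end{defn}

Observe that $q(\mathbf{a}) = q(\mathbf{b})$ if $\mathbf{a} \equiv \pm\mathbf{b}$.  Therefore $\Lambda(\mathbf{a}) = \Lambda(\mathbf{b})$ if $\mathbf{a} + \mathbf{b}$ or $\mathbf{a} - \mathbf{b}$ is congruent to a constant.  Also, changing each $a_n$ by a multiple of $p_n$ produces a congruent lift.  The next two facts are standard, and we include their proofs for completeness.

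\begin{lem}
\label{lem:leaf}
Each composant of $K$ is contained in a leaf.
\end{lem}

\begin{proof}
Let $\mathbf{x} \in K$.  Since $x_{n+1} \equiv \pm x_n \pmod{p_n}$, we can choose signs successively so that the numbers $a_n = \pm x_n$ form a lift $\mathbf{a}$.  We show that $\Lambda(\mathbf{a})$ contains each proper subcontinuum $Y$ with $\mathbf{x} \in Y$.

Choose $m$ with $\pi_m(Y) \neq [0,p_m/2]$.  For $n \geq m$, the interval $\pi_n(Y)$ is mapped by $d_m$ onto $\pi_m(Y)$, so its length is less than $p_m$.  It contains $x_n = \pm a_n$, so each of its points equals $d_n(a_n + t)$ for some $|t| \leq p_m$.  Thus $\pi_n(Y) \subseteq \pi_n(A)$ for all $n \geq m$, where $A$ is the compact set $\{q(\mathbf{a} + t) : |t| \leq p_m\}$.  It follows that $Y \subseteq A \subseteq \Lambda(\mathbf{a})$.
\end{proof}

\begin{lem}
\label{lem:diverge}
If a lift $\mathbf{a}$ is not congruent to a constant, then $d_n(a_n) \to \infty$.
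\end{lem}

\begin{proof}
We may assume that $|a_n| \leq p_n/2$ for all $n$.  Then $|a_n| = d_n(a_n) = d_n(a_{n+1}) \leq |a_{n+1}|$, so the sequence $d_n(a_n)$ is non-decreasing.  If it is bounded, then so is $a_{n+1} - a_n$.  As this difference is a multiple of $p_n$, and $p_n \to \infty$, the sequence $a_n$ is eventually equal to some $t$.  Hence $\mathbf{a} \equiv t$.
\end{proof}

\section{Factorization of tent maps}
\label{sec:factorization}

The graph of $d_p$ has one tooth between each two consecutive points of $p\Z$.  We make taller teeth by deleting points from $p\Z$, and then turn over all the teeth we do not want; see Figure~\ref{fig:teeth}.

\begin{lem}
\label{lem:factor}
Let $P$ be a positive integer multiple of $p > 0$.  Let $J_1,\ldots,J_n$ be non-degenerate compact intervals with endpoints in $p\Z$, and assume that any two of the intervals $\pm J_k + mP$, where $1 \leq k \leq n$ and $m \in \Z$, are equal or disjoint.  Then there is a bounded map $g \colon \R \to \R$ such that
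\begin{enumerate}
\item $g(u) = \dist(u,\partial J_k)$ for $u \in J_k$, and $g \leq 0$ outside $J_1 \cup \cdots \cup J_n$; and
\item the map $f = |g|$ satisfies $d_p \circ f = d_p$ and $f \circ d_P = f$.
\end{enumerate}
\end{lem}

\begin{proof}
Remove from $p\Z$ the interiors of all the intervals $\pm J_k + mP$, and call the remaining set $E$.  Then $E = -E = E + P$, and by assumption $E \cap J_k = \partial J_k$ for each $k$.  Put
\[ f(u) = \dist(u,E) .\]
This map is even and $P$-periodic, so it is bounded and $f \circ d_P = f$.  Since $E \subseteq p\Z$, we have $f(u) \equiv \pm u \pmod{p}$, that is, $d_p \circ f = d_p$.  On $J_k$ we have $f(u) = \dist(u,\partial J_k)$.  Let $g = f$ on $J_1 \cup \cdots \cup J_n$ and $g = -f$ elsewhere.  Then $g$ is continuous, because $f$ vanishes on each $\partial J_k$.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.7]
\draw[gray] (-0.3,0) -- (15.3,0);
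\draw[dashed] (0,0) -- (0.5,0.5) -- (1,0) -- (1.5,0.5) -- (2,0);
\draw[dashed] (4,0) -- (4.5,0.5) -- (5,0) -- (7,2) -- (9,0) -- (9.5,0.5) -- (10,0);
\draw[dashed] (14,0) -- (14.5,0.5) -- (15,0);
\draw (0,0) -- (0.5,-0.5) -- (1,0) -- (1.5,-0.5) -- (2,0) -- (3,1) -- (4,0) -- (4.5,-0.5) -- (5,0) -- (7,-2) -- (9,0) -- (9.5,-0.5) -- (10,0) -- (12,2) -- (14,0) -- (14.5,-0.5) -- (15,0);
\draw[line width=2pt] (2,0) -- (3,1);
\draw[line width=2pt] (11,1) -- (12,2);
\draw[dotted] (3,1) -- (11,1);
\node[below] at (3,0) {$J_1$};
\node[below] at (12,0) {$J_2$};
\end{tikzpicture}
\end{center}
\caption{A schematic picture of $g$ (solid), and of $f = |g|$ where it differs from $g$ (dashed).  The bold segments consist of left records of $g$, apart from their lower endpoints.  The tall dashed tooth prevents those over $J_2$ from being left records of $f$.}
\label{fig:teeth}
\end{figure}

\section{Plane embeddings of Knaster continua}
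\label{sec:embeddings}

\begin{thm}[Anu\v{s}i\'{c} and Hoehn {\cite[Theorem~17]{ah2024}}]
\label{thm:main}
For every Knaster continuum $K$ and every countable family $\mathcal{C}$ of composants of $K$, there is an embedding of $K$ in $\R^2$ under which every member of $\mathcal{C}$ is fully accessible.
\end{thm}

\begin{proof}
We may assume that $\mathcal{C}$ is non-empty.  By Lemma~\ref{lem:leaf}, its union is covered by a finite or infinite sequence of distinct leaves $\Lambda(\mathbf{a}^1),\Lambda(\mathbf{a}^2),\ldots$.  Below, $k$ and $l$ range over the indices of this sequence.  We make each of these leaves fully accessible.

\medskip
\noindent \textbf{Step 1: the lifts.}
If $2\mathbf{a}^k$ is congruent to a constant $t$, replace $\mathbf{a}^k$ by $\mathbf{a}^k - t/2$, so that $2\mathbf{a}^k \equiv 0$, and call $k$ \emph{symmetric}.  Since the leaves are distinct, a lift $\mathbf{a}^k - \sigma\mathbf{a}^l$ with $\sigma = \pm 1$ is congruent to a constant only if
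\begin{equation}
\label{eq:exception}
k = l, \textrm{ and either } \sigma = 1 \textrm{ or } k \textrm{ is symmetric,}
\end{equation}
and in that case it is congruent to $0$.  By Lemma~\ref{lem:diverge} we can pass to a subsequence of the coordinates, choosing each one far enough beyond the previous one, so that for all $n$ we have $p_{n+1} > 20np_n$ and
\begin{equation}
\label{eq:apart}
d_{n+1}(a^k_{n+1} - \sigma a^l_{n+1}) > 20np_n \quad \textrm{for } k,l \leq n \textrm{ and } \sigma = \pm 1, \textrm{ unless \eqref{eq:exception} holds.}
\end{equation}
Having done this, change each $a^k_n$ by a multiple of $p_n$ so that
\begin{equation}
\label{eq:normal}
3kp_n \leq a^k_n < (3k+1)p_n .
\end{equation}

\medskip
\noindent \textbf{Step 2: the teeth.}
For $k \leq n$, put
\[ H_{k,n} = \begin{cases} a^k_n & \textrm{if $k$ is symmetric,} \\ (3k+2)p_n & \textrm{otherwise,} \end{cases} \qquad J_{k,n} = (a^k_{n+1} - a^k_n) + [0,2H_{k,n}] .\]
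In both cases $a^k_n \leq H_{k,n} \leq (3k+2)p_n$ and $2H_{k,n} \in p_n\Z$.  So $J_{k,n}$ has its endpoints in $p_n\Z$, has length at most $10np_n$, and contains $a^k_{n+1}$.  If $k$ is symmetric, then $a^k_{n+1}$ is its midpoint.

Suppose that $J_{k,n}$ meets $\tau(J_{l,n})$, where $\tau(u) = \sigma u + mp_{n+1}$ with $\sigma = \pm 1$ and $m \in \Z$.  Then $|a^k_{n+1} - \tau(a^l_{n+1})| \leq 20np_n$, so \eqref{eq:exception} holds, by \eqref{eq:apart}.  The difference $a^k_{n+1} - \tau(a^k_{n+1})$ is then a multiple of $p_{n+1} > 20np_n$, so it is $0$.  Hence $\tau$ is the identity or the reflection in the midpoint of $J_{k,n}$, and $\tau(J_{l,n}) = J_{k,n}$.

Thus Lemma~\ref{lem:factor} applies to the intervals $J_{k,n}$, $k \leq n$, with $p = p_n$ and $P = p_{n+1}$.  Let $g_n$ and $f_n = |g_n|$ be the resulting maps.  We have also seen that these intervals are pairwise disjoint.  By \eqref{eq:normal} the points $a^k_{n+1}$ increase with $k$, so $J_{l,n}$ lies to the left of $J_{k,n}$ exactly when $l < k$.

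\medskip
\noindent \textbf{Step 3: the embedding.}
Let $r_n(u) = \min\{|u|,M_n\}$, where $M_n > \sup f_n$, so that $r_n \circ g_n = f_n$.  Let $X$ be the inverse limit of
\[ \R \xleftarrow{\ r_1\ } \R \xleftarrow{\ g_1\ } \R \xleftarrow{\ r_2\ } \R \xleftarrow{\ g_2\ } \cdots ,\]
and let $\Omega \colon X \to \R^2$ be given by Proposition~\ref{prop:records}, with the sign $1$ for each $r_n$ and the sign $-1$ for each $g_n$.

For $\mathbf{x} \in K$, put $y_n = f_n(x_{n+1})$.  By Lemma~\ref{lem:factor}(2),
\[ d_n(y_n) = d_n(x_{n+1}) = x_n \quad \textrm{and} \quad f_n(y_{n+1}) = f_n(d_{n+1}(y_{n+1})) = f_n(x_{n+1}) = y_n .\]
By the second identity, the formula
\[ \Phi(\mathbf{x}) = \langle y_1,g_1(y_2),y_2,g_2(y_3),\ldots \rangle \]
defines a map $\Phi \colon K \to X$, and by the first identity $\Phi$ is one-to-one.  So $\Omega \circ \Phi$ is an embedding of $K$ in the plane.

\medskip
\noindent \textbf{Step 4: the records.}
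Let $\mathbf{x} = q(\mathbf{a}^k + t)$.  If $k$ is symmetric then $q(\mathbf{a}^k + t) = q(\mathbf{a}^k - t)$, so in that case we may assume $t \leq 0$.  Let $n \geq k$ be large enough that $p_n > |t|$.  By \eqref{eq:normal},
\begin{equation}
\label{eq:height}
(3k-1)p_n < a^k_n + t \leq H_{k,n} .
\end{equation}
So $a^k_{n+1} + t$ lies in the left half of $J_{k,n}$, at distance $a^k_n + t$ from its left endpoint, and therefore $g_n(a^k_{n+1} + t) = a^k_n + t > 0$.  It follows that
\[ y_n = f_n(d_{n+1}(a^k_{n+1} + t)) = f_n(a^k_{n+1} + t) = a^k_n + t .\]
The same is true with $n+1$ in place of $n$.  Hence $y_{n+1} = a^k_{n+1} + t$ and $g_n(y_{n+1}) = y_n$.

Since $0 < y_n < M_n$, the point $g_n(y_{n+1}) = y_n$ is a right record of $r_n$.  To see that $y_{n+1}$ is a left record of $g_n$, let $u < y_{n+1}$.  If $u \in J_{k,n}$, then $g_n(u) < y_n$ because $g_n$ is strictly increasing on the left half of $J_{k,n}$.  Otherwise, either $u \in J_{l,n}$ for some $l < k$, in which case $g_n(u) \leq H_{l,n} \leq (3k-1)p_n$, or else $g_n(u) \leq 0$.  In both cases $g_n(u) < y_n$ by \eqref{eq:height}.

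This holds for all large $n$.  By Proposition~\ref{prop:records}, $\Omega(\Phi(\mathbf{x}))$ is an accessible point of $\Omega(X)$, and hence also of its subset $\Omega(\Phi(K))$.
\end{proof}

\section{Discussion and questions}
\label{sec:discussion}

The paper \cite{ah2024} contains two further results which we have not reproved: the criterion in terms of removable visors for general arc-like continua, and the examples of Knaster attractors with several accessible composants.  Neither is needed for Theorem~\ref{thm:main}.  Like the construction in \cite{ah2024}, ours does not determine which points outside the chosen composants are accessible.

Anu\v{s}i\'{c} and Hoehn ask \cite[Question~3]{ah2024} whether every finite or countable subset of an arc-like continuum can be made accessible.  The hypothesis of Proposition~\ref{prop:records} is restrictive for any one bonding map, but Section~\ref{sec:embeddings} shows that much is gained by alternating between the two kinds of records.  A positive answer to the following question would settle theirs.

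\begin{question}
Let $Y$ be an arc-like continuum and let $Z \subset Y$ be countable.  Are there bounded maps $h_n \colon \R \to \R$, signs $\varepsilon_n$, and an embedding $\Phi \colon Y \to \varprojlim \langle \R,h_n \rangle$ such that, for each $z \in Z$, the point $\pi_{n+1}(\Phi(z))$ is an $\varepsilon_n$-record of $h_n$ for all large $n$?
\end{question}

\end{document}
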